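\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{open}[theo]{Open problem}

\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\CPF}{CPF}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}

\title{Cluster parking functions, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Douvropoulos and Josuat-Verg\`es showed that the cluster parking functions of a finite real reflection group form a wedge of spheres, whose homology is a sign-twisted parking representation. We give a short case-free proof. The complex is built from the Coxeter complex by adding one vertex at a time, and the link of each new vertex is a smaller complex of the same kind. This proves that it is shellable, which was left open. The character is then derived from a rotation symmetry and a trace identity, without assuming any enumeration of clusters or of noncrossing partitions.
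\end{abstract}

\section{Introduction}

\subsection{Cluster parking functions}
We start with the symmetric group $\mathfrak{S}_{n+1}$. Dissect a convex $(n+3)$-gon by noncrossing diagonals, and distribute the labels $1,\dots,n+1$ among the cells so that a cell with $k+2$ sides receives $k$ of them. The result is a {\it cluster parking function}. These objects are the faces of a simplicial complex, in which one passes to a smaller face by erasing a diagonal and merging two sets of labels.

For $n=2$ the complex is a graph, with three vertices for each of the five diagonals of a pentagon. Let us introduce the diagonals one after the other, so that consecutive ones do not cross. The first two form a triangulation, whose six labelings make a hexagon. The third diagonal brings three vertices, each joined to two earlier ones, and so does the fourth. The fifth brings three vertices, each joined to four earlier ones. The graph is therefore a wedge of $1+3+3+9=16$ circles. We will see that this procedure works for every reflection group and every Fu{\ss} parameter $m\geq 1$.

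\begin{theo}[Theorem~\ref{theo:main} below]
Let $W$ be a finite irreducible real reflection group, with rank $n$, Coxeter number $h$ and reflection length $\ell$. The complexes $\CPF^{(m)}$ and $\CPF^{(m),+}$ are shellable, and are homotopy equivalent to wedges of $(mh+1)^n$ and $(mh-1)^n$ spheres of dimension $n-1$, respectively. The characters of $W$ on their top reduced homology are respectively
\[
  w\mapsto(-1)^{\ell(w)}(mh+1)^{n-\ell(w)}
  \qquad\text{and}\qquad
  w\mapsto(-1)^{\ell(w)}(mh-1)^{n-\ell(w)}.
\]
\end{theo}

Apart from shellability, this is the main theorem of Douvropoulos and Josuat-Verg\`es~\cite[Theorem~1.1]{cpf}. Shellability is the first half of their Open problem~10.4.

\subsection{Earlier work}
The proof in~\cite{cpf} first determines the topology of certain order ideals of noncrossing partitions, then that of the poset of parking functions, and finally applies Quillen's fiber theorem for Cohen--Macaulay posets. The character is imported from the refined enumeration of faces of the cluster complex~\cite{djv1}. That enumeration rests in turn on the character formula for noncrossing parking spaces~\cite{arr,rhoades}, which was checked type by type before a uniform proof was presented in the extended abstract~\cite{djv2}. The sequel~\cite{cpf2} adds a dihedral action, and quotes the theorem from~\cite{cpf}.

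We use none of these results. Beyond standard facts, our inputs are the three statements on the bipartite Coxeter element recalled in Section~\ref{sec:defi}, due to Steinberg, Brady and Watt, and Tzanaki.

Several ideas are borrowed. Removing an extreme vertex, whose link is governed by a smaller noncrossing partition, is how Athanasiadis and Tzanaki~\cite{at} shell the cluster complex. The vectors $\mu_i$ and the sets $P_u$ below come from Brady and Watt~\cite{bw}. Our addition is to keep $P_u$ in place throughout the induction, so that it lifts to cluster parking functions and ends at a Coxeter complex. For the character, the strategy of matching a recursion on Catalan objects with a recursion on flats is that of Chapuy and Douvropoulos~\cite{cd} and of~\cite{djv2}, and the factor $mh+2$ is obtained as in Fomin and Reading~\cite[Proposition~8.3]{fr}. We claim no novelty for this strategy. What we offer is a brief and complete form of it, in which a trace replaces the determinants and characteristic polynomials, and the recursion of Fomin and Reading is reduced to the vanishing of a polynomial at $m=-2/h$.

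After the background in Section~\ref{sec:defi}, the proof goes as follows.
\begin{itemize}
  \item Section~\ref{sec:model} places both complexes in a single increasing sequence $(K_L)_{L\geq n}$.
  \item Section~\ref{sec:top} shows that each $K_L$ is shellable.
  \item Section~\ref{sec:char} computes the character.
\end{itemize}
Two questions are collected in Section~\ref{sec:open}.

\section{Definitions and background}
\label{sec:defi}

\subsection{Shellable complexes}
Shellable complexes are always pure here, and $\{\varnothing\}$ is shellable of dimension $-1$. A shellable complex of dimension $d$ is homotopy equivalent to a wedge of $d$-spheres. Coxeter complexes of finite reflection groups are shellable~\cite{bjorner}. We also use the usual gluing rule~\cite[Lemma~2.1]{at}: if the deletion of a vertex is shellable of dimension $d$ and its link is shellable of dimension $d-1$, then the complex is shellable of dimension $d$.

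\subsection{Reflection groups and noncrossing partitions}
Let $W$ be a finite irreducible reflection group of a Euclidean space $V$ of dimension $n$, with neutral element $e$, simple reflections $S$ and positive roots $\Phi_+$. All roots satisfy $\ip{\alpha}{\alpha}=2$, and $t_\alpha$ is the reflection with root $\alpha$. A {\it flat} is an intersection of reflecting hyperplanes. The fixed space $V^w$ of $w\in W$ is a flat, and the reflection length is $\ell(w)=n-\dim V^w$. The {\it absolute order} is defined by $v\leq w$ iff $\ell(v)+\ell(v^{-1}w)=\ell(w)$, so that $e$ is its minimum (\cite{cpf} uses the opposite convention). We have, see~\cite[Section~2]{bw}:
\[
  v\leq w\ \Longrightarrow\ V^w\subset V^v,
  \qquad\qquad
  t_\alpha\leq w\ \Longleftrightarrow\ \alpha\perp V^w.
\]
The pointwise stabilizer $W_u$ of $V^u$ is a reflection group, whose positive roots are the $\alpha\in\Phi_+$ with $t_\alpha\leq u$.

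Split $S=S_\bullet\uplus S_\circ$ into two sets of pairwise commuting reflections, with products $c_\bullet$ and $c_\circ$. The Coxeter element $c=c_\bullet c_\circ$ has order $h$, and $V^c=\{0\}$. The {\it noncrossing partitions} are the elements of $\NC:=\{u\in W : u\leq c\}$. Define sets of pairwise commuting reflections $T_k$, for $k\in\mathbb{Z}$, by
\[
  T_0=S_\circ,\qquad T_1=S_\bullet,\qquad T_{k+2}=cT_kc^{-1}.
\]
Number the simple reflections $s_1,\dots,s_n$ with those of $S_\bullet$ first, and read these indices modulo~$n$.

\begin{prop}[Steinberg~\cite{steinberg}, see~{\cite[Section~3]{bw}}]
We have $T_{k+h}=T_k$. There are $N=nh/2$ reflections in $W$, and the sequence $t_i:=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ for $1\leq i\leq N$ lists each of them once, running successively through $T_1,\dots,T_h$.
\end{prop}

We extend this sequence to all $i\geq1$ by $t_{i+N}=t_i$. It then runs through $T_1,T_2,T_3,\dots$, and we say that $i$ has {\it level} $k$ if it lies in the $k$th of these runs. Let $\rho_i$ be the positive root of $t_i$, and let
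\[
  \mu_i:=(1-c)^{-1}\rho_i.
\]

\begin{prop}[Brady and Watt~{\cite[Theorems~3.7 and~5.1]{bw}}]\label{prop:bw}\leavevmode
\begin{enumerate}
  \item[(i)] If $1\leq i<j\leq N$, then $\ip{\mu_i}{\rho_j}\geq0$ and $\ip{\mu_j}{\rho_i}\leq0$.
  \item[(ii)] Each $u\in\NC$ is the product, in some order, of the simple reflections of $W_u$.
\end{enumerate}
\end{prop}

\subsection{The cluster complex and cluster parking functions}
Let $m\geq1$. We use the following description of the generalized cluster complex $\Delta^{(m)}$ of Fomin and Reading~\cite{fr} and of its positive part $\Delta^{(m),+}$. See~\cite[Theorem~2.3]{at}, or~\cite[Section~2]{cpf2} for the dictionary with the colored roots of~\cite{cpf}.

\begin{prop}[Tzanaki~\cite{tzanaki}]\label{prop:tz}
The vertices of $\Delta^{(m)}$ can be identified with the pairs $(k,t)$ where $0\leq k\leq mh+1$ and $t\in T_k$, and $\Delta^{(m),+}$ is the subcomplex induced on those with $1\leq k\leq mh$. For a set $f$ of vertices, let $\prod f$ be the product of its reflections by decreasing $k$. Then $f\in\Delta^{(m)}$ iff $\prod f\in\NC$ and $\ell(\prod f)=\#f$.
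\end{prop}

\begin{defi}[\cite{cpf}]
For $f\in\Delta^{(m)}$, let $\underline f:=c_\bullet(\prod f)c_\circ$. The faces of $\CPF^{(m)}$ are the pairs $(wW_{\underline f},f)$ with $w\in W$ and $f\in\Delta^{(m)}$, ordered by reverse inclusion in the first entry and inclusion in the second. The group $W$ acts on the cosets by left multiplication. The subcomplex $\CPF^{(m),+}$ is defined by the condition $f\in\Delta^{(m),+}$.
\end{defi}

\section{A vector model for cluster parking functions}
\label{sec:model}

The two lemmas in this section are essentially in~\cite[Section~3]{bw}. We prove them in the form that we need.

\begin{lemm}\label{lemm:mu}
For all $i,j\geq 1$ we have
\begin{equation}\label{eq:sym}
  \ip{\mu_i}{\rho_j}+\ip{\mu_j}{\rho_i}=\ip{\rho_i}{\rho_j},
\end{equation}
and in particular $\ip{\mu_i}{\rho_i}=1$. If $t_i\leq u\in\NC$, then $t_iu\leq u$, $V^{t_iu}=V^u\oplus\RR\mu_i$, and $u\mu_i=\mu_i-\rho_i$.
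\end{lemm}

\begin{proof}
The adjoint of $(1-c)^{-1}$ is $(1-c^{-1})^{-1}=1-(1-c)^{-1}$, which gives~\eqref{eq:sym}. Hence $t_i\mu_i=\mu_i-\rho_i=c\mu_i$, so $t_ic$ fixes $\mu_i$. If $t_i\leq u\leq c$, comparing lengths shows that $t_iu\leq u$ and $t_iu\leq t_ic$. So $t_iu$ fixes $V^u$ and $\mu_i$, whence $u\mu_i=t_i\mu_i$. Finally $\mu_i\notin V^u$ because $\rho_i\perp V^u$, and $\dim V^{t_iu}=\dim V^u+1$.
\end{proof}

Two positive integers $i<j$ are {\it compatible} if $\ip{\mu_j}{\rho_i}=0$, and a {\it clique} is a finite set of pairwise compatible integers. For any set $f=\{i_1<\dots<i_k\}$ of positive integers, put $t_f:=t_{i_1}\cdots t_{i_k}$.

\begin{lemm}\label{lemm:clique}
Let $u\in\NC$. We have $\ell(t_fu)=\ell(u)-\#f$ iff $f$ is a clique and $t_i\leq u$ for all $i\in f$. In this case $t_fu\leq u$ and
\[
  V^{t_fu}=V^u\oplus\bigoplus_{i\in f}\RR\mu_i.
\]
\end{lemm}

\begin{proof}
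We use induction on $\#f$, the empty set being trivial. Let $i=\min f$ and $g=f\setminus\{i\}$. A reflection changes the length by one, so the length condition holds for $f$ iff it holds for $g$ and $t_i\leq t_gu$. By induction, the latter relation says that $\rho_i$ is orthogonal to $V^u$ and to each $\mu_j$ with $j\in g$. This proves the equivalence. The rest is Lemma~\ref{lemm:mu} applied to $t_gu$.
\end{proof}

\begin{defi}
For $w\in W$ and a clique $f$, let $w\cdot f:=\{(i,w\mu_i) : i\in f\}$. For $L\geq n$, let $K_L$ be the simplicial complex whose faces are the sets $w\cdot f$ with $w\in W$ and $f$ a clique in $\intv1L$. The group $W$ acts on vertices by $w(i,x)=(i,wx)$.
\end{defi}

\begin{prop}\label{prop:model}
There are $W$-equivariant isomorphisms $\CPF^{(m),+}\cong K_{mN}$ and $\CPF^{(m)}\cong K_{mN+n}$, where the last complex is built from the simple system $c_\circ Sc_\circ$.
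\end{prop}

\begin{proof}
The integers in $\intv1{mN}$ are those of levels $1,\dots,mh$, so they index the vertices of $\Delta^{(m),+}$, and $\prod f=t_f^{-1}$. The condition in Proposition~\ref{prop:tz} amounts to $\ell(t_fc)=n-\#f$. By Lemma~\ref{lemm:clique}, the faces of $\Delta^{(m),+}$ are thus the cliques in $\intv1{mN}$, and $W_{t_fc}$ is the group of elements fixing $\mu_i$ for all $i\in f$. Consequently $w\cdot f\subset w'\cdot f'$ iff $f\subset f'$ and $wW_{t_fc}\supset w'W_{t_{f'}c}$. Since $\underline f=c_\circ(t_fc)^{-1}c_\circ$, we have $wW_{\underline f}\,c_\circ=wc_\circ W_{t_fc}$. So $(wW_{\underline f},f)\mapsto (wc_\circ)\cdot f$ is an equivariant isomorphism.

The simple system $c_\circ Sc_\circ=T_0\uplus T_{-1}$ has the same bipartite Coxeter element $c_\circ(c_\circ c_\bullet c_\circ)=c$, and its $k$th level is $T_{k-1}$. For this simple system, the vertices of $\Delta^{(m)}$ occupy the levels $1,\dots,mh+2$, which form $\intv1{mN+n}$. The same map applies.
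\end{proof}

\section{The topology of cluster parking functions}
\label{sec:top}

We enlarge the family $(K_L)$ so that it contains the links that we will meet. For $u\in\NC$ and $L\geq0$, define
\begin{align*}
  P_u&:=\big\{p\in\intv1N \;:\; t_p\leq u \text{ and } u^{-1}\rho_p \text{ is negative}\big\},\\
  I(u,L)&:=P_u\cup\big\{i\in\intv1L \;:\; t_i\leq u\big\},\\
  K(u,L)&:=\big\{w\cdot f \;:\; w\in W_u \text{ and } f \text{ is a clique in } I(u,L)\big\}.
\end{align*}

\begin{lemm}\label{lemm:base}
If $p\in P_u$, then $\ip{\mu_p}{\beta}\geq0$ for each positive root $\beta$ of $W_u$. The set $P_u$ is a clique with $\ell(u)$ elements, and $K(u,0)$ is isomorphic to the Coxeter complex of $W_u$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:bw}(ii), write $u=r_1\cdots r_k$ where $r_1,\dots,r_k$ are the simple reflections of $W_u$. Let $\delta_1,\dots,\delta_k$ be the simple roots, and $\omega_1,\dots,\omega_k$ the dual basis of $(V^u)^\perp$. The word $r_1\cdots r_k$ is reduced, so the roots $\rho_p$ with $p\in P_u$ are the $k$ roots $r_1\cdots r_{a-1}\delta_a$. If $\rho_p$ is the $a$th one, then
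\[
  u\omega_a=r_1\cdots r_{a-1}(\omega_a-\delta_a)=\omega_a-\rho_p .
\]
Comparing with $u\mu_p=\mu_p-\rho_p$, we find $\mu_p-\omega_a\in V^u$. This gives the first claim, and together with Proposition~\ref{prop:bw}(i) it shows that $P_u$ is a clique. Finally, $(p,w\mu_p)\mapsto w\omega_a$ is an isomorphism from $K(u,0)$ to the Coxeter complex.
\end{proof}

For $u=c$, this proof shows that $P_c=\intv1n$ and that $\mu_1,\dots,\mu_n$ are the fundamental weights. So $K(c,L)=K_L$ for $L\geq n$, and $K_n$ is the Coxeter complex of $W$ in its usual realization.

\begin{lemm}\label{lemm:link}
Suppose that $t_L\leq u$ and $L\notin P_u$, and let $v=t_Lu$. The elements of $I(u,L-1)$ that are compatible with $L$ are exactly those of $I(v,L-1)$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:mu}, we have $t_i\leq v$ iff $t_i\leq u$ and $\ip{\mu_L}{\rho_i}=0$. This settles the elements $i<L$, and shows that $L\notin I(v,L-1)$. It remains to consider $p$ with $L<p\leq N$. In this case $L\in\intv1N\setminus P_u$, so $u^{-1}\rho_L$ is a positive root of $W_u$.

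Suppose that $p\in P_u$. Lemma~\ref{lemm:base} and Proposition~\ref{prop:bw}(i) give $\ip{\mu_p}{\rho_L}=0$, so $p$ is compatible with $L$. Together with Lemma~\ref{lemm:mu}, they also give
\[
  0\leq\ip{\mu_p}{u^{-1}\rho_L}=\ip{\mu_p-\rho_p}{\rho_L}=-\ip{\mu_L}{\rho_p}\leq0 .
\]
Thus $t_p\leq v$, and $\rho_p\perp\rho_L$ by~\eqref{eq:sym}. So $v^{-1}\rho_p=u^{-1}\rho_p$ is negative, and $p\in P_v$.

Conversely, suppose that $p\in P_v$. Then $t_p\leq u$ and $\ip{\mu_L}{\rho_p}=0$, so $\ip{\rho_p}{\rho_L}=\ip{\mu_p}{\rho_L}\leq0$. Hence the root
\[
  u^{-1}\rho_p=v^{-1}\rho_p+\ip{\rho_p}{\rho_L}\,u^{-1}\rho_L
\]
is negative, and $p\in P_u$.
\end{proof}

\begin{prop}\label{prop:shell}
The complex $K(u,L)$ is shellable of dimension $\ell(u)-1$. In particular, $K_L$ is shellable of dimension $n-1$ for all $L\geq n$.
\end{prop}

\begin{proof}
We use induction on $L$, for all $u$ at once. The case $L=0$ is Lemma~\ref{lemm:base}. For $L\geq1$, there is nothing to prove unless $t_L\leq u$ and $L\notin P_u$. Then $K(u,L)$ is obtained from $K(u,L-1)$ by adding the vertices $(L,w\mu_L)$ with $w\in W_u$, and no face contains two of them. By Lemma~\ref{lemm:mu}, the stabilizer of $\mu_L$ in $W_u$ is $W_{t_Lu}$. By Lemma~\ref{lemm:link}, the link of $(L,\mu_L)$ is therefore $K(t_Lu,L-1)$, which is shellable of dimension $\ell(u)-2$. The links of the other new vertices are its translates under $W_u$. We add these vertices one at a time and apply the gluing rule.
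\end{proof}

\section{The homology character}
\label{sec:char}

Let $\RR[\NC]$ be the vector space with basis $([u])_{u\in\NC}$. Define a linear map $\theta$ from $\RR[\NC]$ to the space of real functions on flats by
\begin{equation}\label{eq:theta}
  \theta[u](X):=\frac{1}{\#W_u}\,\#\big\{w\in W \;:\; wV^u\subset X\big\}.
\end{equation}
The function $\theta[u]$ only depends on the conjugacy class of $u$, and $\theta[c]$ is the constant function $\one$. Let
\[
  \Sigma_L:=\sum_{\text{cliques } f\subset\intv1L}(-1)^{\#f}\,[t_fc].
\]
The vectors of the face $w\cdot f$ span $wV^{t_fc}$. Therefore $\theta\Sigma_L(X)$ is the sum of $(-1)^{\#\sigma}$ over the faces $\sigma\in K_L$ whose vectors all lie in $X$. For $L=n$, these faces triangulate the unit sphere of $X$, so
\begin{equation}\label{eq:sphere}
  \theta\Sigma_n(X)=(-1)^{\dim X}.
\end{equation}
We need $\theta\Sigma_L$ for $L=mN$ and $L=mN+n$.

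\subsection{Adding a period}
Define an endomorphism of $\RR[\NC]$ by $Z[u]:=\sum_{v\leq u}[v]$. It is unipotent, so $Z^m=\sum_k\binom mk(Z-1)^k$ is a polynomial in $m$, defined for all real $m$. The next lemma is a form of the known reciprocity between clusters and chains of noncrossing partitions, see~\cite{abw,djv1}.

\begin{lemm}\label{lemm:period}
Let $g$ be a clique and $m\geq0$ an integer. Summing over the cliques $f$ such that $f\setminus\intv1{mN}=g+mN$, we have
\[
  \sum_f(-1)^{\#f}\,[t_fc]=(-1)^{\#g}\,Z^{-m}[t_gc].
\]
In particular, $\Sigma_{mN}=Z^{-m}[c]$ and $\Sigma_{mN+n}=Z^{-m}\Sigma_n$.
\end{lemm}

\begin{proof}
Let $a(u,L)$ be the sum of $(-1)^{\#f}$ over the cliques $f\subset I(u,L)$. Clearly $a(e,L)=1$. We claim that $a(u,L)=0$ if $u\neq e$ and $L\leq N$. For $L=0$, this holds because $P_u$ is a nonempty clique. If $I(u,L)\neq I(u,L-1)$, then $u\neq t_L$ because $L\in P_{t_L}$, and Lemma~\ref{lemm:link} gives $a(u,L)=a(u,L-1)-a(t_Lu,L-1)$. The claim follows by induction.

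Next we show that
\begin{equation}\label{eq:moebius}
  \sum_{\text{cliques } f\subset I(u,N)}(-1)^{\#f}\,[t_fu]=Z^{-1}[u].
\end{equation}
Let $v\leq u$, so that $uv^{-1}\leq u$. For $f$ as in the sum, $v\leq t_fu$ means that $\ell(t_fuv^{-1})=\ell(uv^{-1})-\#f$, that is, $f\subset I(uv^{-1},N)$ by Lemma~\ref{lemm:clique}. So applying $Z$ to the left-hand side gives $\sum_{v\leq u}a(uv^{-1},N)[v]=[u]$, as required.

Finally, if $f\subset\intv1N$, then $f\cup(g+N)$ is a clique iff $f$ is a clique in $I(t_gc,N)$, again by Lemma~\ref{lemm:clique}. So~\eqref{eq:moebius} with $u=t_gc$ is the case $m=1$. The general case follows by iteration.
\end{proof}

\subsection{The rotation}
The invariance of conjugacy classes used in the next proof is a variant of~\cite[Proposition~11.1]{djv1}, see also~\cite[Section~4.1]{cpf2}.

\begin{lemm}\label{lemm:rot}
The polynomial $F(m):=\theta Z^{-m}\Sigma_n$ satisfies $F(-2/h)=\one$.
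\end{lemm}

\begin{proof}
Summing over the $k$-element cliques $f\subset\intv1{mN+n}$, define
\[
  A_k(m):=\sum_f\theta[t_fc],
  \qquad
  B_k(m):=\sum_f\#\big(f\setminus\intv1{mN}\big)\,\theta[t_fc].
\]
Extracting the terms $[u]$ with $\ell(u)=n-k$ in Lemma~\ref{lemm:period}, we see that these are polynomials in $m$. Moreover $F=\sum_k(-1)^kA_k$ and $A_0=\one$.

View the elements of $\intv1{mN+n}$ as pairs $(j,t)$ with $1\leq j\leq mh+2$ and $t\in T_j$, and permute them by
\[
  R(j,t):=\begin{cases}(j+2,\,ctc^{-1})&\text{if } j\leq mh,\\ (j-mh,\,t)&\text{if } j>mh.\end{cases}
\]
Write a subset as $f=f_1\uplus f_2$, where $f_2$ is the part in the last two levels. Then $t_fc=t_{f_1}t_{f_2}c$ is conjugate to $t_{R(f)}c=t_{f_2}ct_{f_1}$. So $R$ permutes the cliques, by Lemma~\ref{lemm:clique}, and preserves $\theta[t_fc]$.

If $m$ is even, $R$ permutes cyclically the $(mh+2)/2$ pairs of levels $\{2j-1,2j\}$. Counting the elements of each clique pair by pair, we get
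\[
  kA_k(m)=\frac{mh+2}{2}\,B_k(m).
\]
This holds for all even $m\geq0$, hence identically. So $A_k(-2/h)=0$ for $k\geq1$.
\end{proof}

\subsection{An operator on flats}
Let $\alpha_X$ be the orthogonal projection of $\alpha$ on $X$. For a function $\phi$ on flats, define
\[
  (D\phi)(X):=\sum_{\alpha\in\Phi_+}\|\alpha_X\|^2\,\phi(X\cap\alpha^\perp).
\]
Only flats strictly contained in $X$ contribute, so $D$ is nilpotent. It also commutes with the action of $W$. The next lemma is a version of the recursion for Coxeter numbers in~\cite[Section~3]{cd}.

\begin{lemm}\label{lemm:trace}
Let $\psi_x(X):=x^{\dim X}$. For all real $x$ and $y$, we have $\exp(yD)\,\psi_x=\psi_{x+yh}$.
\end{lemm}

\begin{proof}
The symmetric operator $\sum_{\alpha\in\Phi_+}\ip{\alpha}{\cdot}\,\alpha$ commutes with the irreducible group $W$ and has trace $2N=nh$, so it is multiplication by $h$. Composing with the projection on $X$ and taking traces, we get $\sum_{\alpha\in\Phi_+}\|\alpha_X\|^2=h\dim X$. Hence $D\psi_x=h\frac{d}{dx}\psi_x$, and the result is Taylor's formula.
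\end{proof}

\begin{prop}\label{prop:intertwine}
We have $\theta Z=\exp(D)\,\theta$.
\end{prop}

\begin{proof}
The value of this identity at $[c]$ is
\begin{equation}\label{eq:top}
  \sum_{v\leq c}\theta[v]=\exp(D)\,\one .
\end{equation}
This makes sense for any finite real reflection group, with $c$ the product of its simple reflections in any order. We prove~\eqref{eq:top} in this generality by induction on the rank, the case of rank $0$ being trivial, and obtain the values at the other $[u]$ along the way. Both sides of~\eqref{eq:top} are multiplicative under direct products, since then $D=D_1\otimes1+1\otimes D_2$. They do not depend on $c$, since all choices of $c$ are conjugate~\cite[Section~3.16]{humphreys}. So we can return to our irreducible $W$ and bipartite $c$.

First let $u\in\NC$ with $u\neq c$. By Proposition~\ref{prop:bw}(ii) and induction, \eqref{eq:top} holds for the group $W_u$ acting on $(V^u)^\perp$ and its element $u$. The flats of $W_u$ correspond to the flats of $W$ containing $V^u$, via $X\mapsto X\cap(V^u)^\perp$. Extend functions on them by zero to all flats of $W$. This commutes with $D$: indeed $X\cap\alpha^\perp$ contains $V^u$ iff $X$ does and $\alpha$ is a root of $W_u$, and then $\alpha$ has the same projection on $X$ and on $X\cap(V^u)^\perp$. Now sum the $W$-translates of the extended function and divide by $\#W_u$. This also commutes with $D$. By~\eqref{eq:theta}, the two operations together send the function $\theta[v]$ of $W_u$ to the function $\theta[v]$ of $W$, for each $v\leq u$. Hence $\theta Z[u]=\exp(D)\,\theta[u]$.

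It remains to show that $\eta:=\theta Z[c]-\exp(D)\one$ vanishes. The coefficient of $[c]$ in $Z^{-m-1}\Sigma_n$ is $1$, so the previous paragraph gives $F(m)=\exp(D)F(m+1)+\eta$. Since $F(0)=\psi_{-1}$ by~\eqref{eq:sphere}, Lemma~\ref{lemm:trace} yields, for all integers $m\geq0$,
\[
  F(m)=\psi_{-1-mh}-\sum_{k=1}^m\exp(-kD)\,\eta .
\]
Suppose that $\eta\neq0$, and let $X$ be a flat with $\eta(X)\neq0$ which is minimal for inclusion. Then $(D^j\eta)(X)=0$ for all $j\geq1$, so
\[
  F(m)(X)=(-1-mh)^{\dim X}-m\,\eta(X).
\]
Both sides are polynomials in $m$. At $m=-2/h$, Lemma~\ref{lemm:rot} turns this into $1=1+\frac2h\eta(X)$, a contradiction.
\end{proof}

We can now conclude.

\begin{theo}\label{theo:main}
For $m\geq1$, the complexes $\CPF^{(m)}$ and $\CPF^{(m),+}$ are shellable, and are homotopy equivalent to wedges of $(mh+1)^n$ and $(mh-1)^n$ spheres of dimension $n-1$, respectively. The trace of $w\in W$ on $\tilde H_{n-1}$ is $(-1)^{\ell(w)}(mh+1)^{n-\ell(w)}$ for the first complex, and $(-1)^{\ell(w)}(mh-1)^{n-\ell(w)}$ for the second.
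\end{theo}

\begin{proof}
By Proposition~\ref{prop:model}, we can work with $K_L$ where $L=mN+n$ or $L=mN$. In both cases $L\geq n$. By Proposition~\ref{prop:shell}, $K_L$ is shellable of dimension $n-1$, hence homotopy equivalent to a wedge of $(n-1)$-spheres.

An element $w$ that stabilizes a face of $K_L$ fixes each of its vertices, as their first coordinates are distinct. So the faces stabilized by $w$ are those whose vectors lie in $V^w$, and by the Hopf trace formula the trace of $w$ on $\tilde H_{n-1}(K_L)$ is $(-1)^n\,\theta\Sigma_L(V^w)$. Lemma~\ref{lemm:period}, Proposition~\ref{prop:intertwine}, Equation~\eqref{eq:sphere} and Lemma~\ref{lemm:trace} give
\[
  \theta\Sigma_{mN+n}=\exp(-mD)\,\psi_{-1}=\psi_{-mh-1},
  \qquad
  \theta\Sigma_{mN}=\exp(-mD)\,\psi_{1}=\psi_{-mh+1}.
\]
Since $\dim V^w=n-\ell(w)$, the traces are as stated. Taking $w=e$ gives the number of spheres.
\end{proof}

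\begin{rema}
The number $\theta[u](V^w)$ counts the cosets in $W/W_u$ fixed by $w$. So the identity $\theta Z^m[c]=\psi_{mh+1}$, which follows from Proposition~\ref{prop:intertwine} and Lemma~\ref{lemm:trace}, is the known formula for the character of $W$ on the noncrossing parking space~\cite{arr,rhoades,djv2}. It is an input of the proof in~\cite{cpf}, and a by-product here.
\end{rema}

\section{Open problems}
\label{sec:open}

\begin{open}
The second half of~\cite[Open problem~10.4]{cpf} asks for a shelling that explains the formula given there for the $h$-vectors. Can the shellings from Proposition~\ref{prop:shell} be used for this purpose?
\end{open}

\begin{open}
Every complex $K_L$ is a wedge of spheres, but we only computed its homology character for $L\equiv0$ and $L\equiv n$ modulo $N$. Describe this character for the other values of $L$.
\end{open}

\end{document}
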